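# The current of one-dimensional random walks in random environment: a quenched invariance principle and the non-Gaussian regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the current of independent transient walks in a common static environment on $\mathbb Z$. In the diffusive regime we prove that the centered current, read in harmonic coordinates, satisfies an invariance principle in almost every environment. This upgrades the finite-dimensional theorem of Peterson and Seppäläinen to process level and shows that no quenched limit exists in the original coordinates. We also find the $n^{1/4}$ term of the quenched mean. Beyond the diffusive regime we obtain the finite-dimensional limits for every Kesten exponent $\kappa\in(0,2]$, and we show that process-level convergence breaks down at $\kappa=2$.

## 1. Introduction

Particles perform independent random walks in one random environment (RWRE), and an observer traveling at their asymptotic speed counts the net number of crossings. Peterson and Seppäläinen [PS] studied this current for uniformly elliptic i.i.d. environments in the diffusive regime. They found two levels of fluctuation. The quenched mean is Brownian on the scale $n^{1/2}$. Around that mean, the averaged finite-dimensional distributions converge on the scale $n^{1/4}$ to those of a Gaussian field with a Brownian shift in space.

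They did not prove tightness. They conjectured that there is no quenched limit, and that the quenched mean has fluctuations of order at most $n^{1/4}$ once the observer follows the quenched centering of the walk. We settle these three questions and then leave the diffusive regime.

- In harmonic coordinates the centered current converges as a process for almost every environment. This needs ergodicity and a moment condition, but no mixing or ellipticity (Theorem 2.3).
- For i.i.d. environments the limit theorem of [PS] holds at process level. The quenched laws do not converge: every continuous spatial shift occurs along a subsequence (Theorem 2.4).
- The conjecture on the mean is true, with an explicit limit, if the initial density depends weakly on distant sites (Theorem 2.1). Under the hypotheses of [PS] alone it is false (Proposition 2.2).
- A two-level limit theorem holds for every Kesten exponent $\kappa\in(0,2]$ (Theorem 2.5). Thus all uniformly elliptic, nonlattice, transient i.i.d. environments are covered.
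- For $1<\kappa\le2$ the stationary centered current is not tight (Proposition 2.6). So the range of the process-level theorem is sharp.

For $\kappa\le2$ our limit theorem is finite-dimensional. We do not treat recurrent walks, or lattice environments with $\kappa\le 2$.

### Literature

The closest earlier work is [PS], which is also presented in the lecture notes [S2]. For homogeneous walks see [S1] and [K]. The latter proves process-level convergence, for general step distributions, under twelve moments of the initial occupations. In the nearest-neighbor case Theorem 2.3 needs only two. Dynamic environments are treated in [JRS], including the quenched mean in a special case. Hydrodynamic limits for the present model are in [P] and, for $\kappa<1$, in [JP]. The Poisson invariant laws appear in [P].

Several of our tools are borrowed. The harmonic martingale is classical [Z] and is used in the appendix of [PS]. Reading a monotone transition function as the law of a dual variable goes back to Siegmund [Si]. The dependence condition is Hannan's [H]. For $\kappa\le2$ we rely on the single-walk theorems of Peterson and Samorodnitsky [PSa] and of Dolgopyat and Goldsheid [DG].

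### Organization of the paper

Section 2 states the results and Section 3 collects estimates for one walk and for the environment. Sections 4 and 5 treat the quenched mean and the centered current in the diffusive regime. Section 6 treats $\kappa\le2$.

## 2. The model and the main results

The environment $\omega\in(0,1)^{\mathbb Z}$ has law $P$, the shift is $\theta$, and $\rho_x=(1-\omega_x)/\omega_x$. Under the quenched law $P_\omega$ the walks $X^{m,j}$ ($m\in\mathbb Z$, $j\ge1$) are independent. The walk $X^{m,j}$ starts at $m$, and steps from $x$ to $x+1$ with probability $\omega_x$ and otherwise to $x-1$. We write $X^m=X^{m,1}$. The averaged law is $\mathbb P$, and $\mathbf P,\mathbf E$ refer to auxiliary variables. Initially there are $\eta(m)$ particles at $m$.

**Assumption 1.** Given $\omega$, the $\eta(m)$ are independent of each other and of the walks, and the law of $\eta(m)$ is a fixed measurable function of $\theta^m\omega$. With $\bar\mu(\omega)=E_\omega\eta(0)$,
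$$0<\mu:=E_P\bar\mu<\infty,\qquad \sigma_0^2:=E_P\operatorname{Var}_\omega\eta(0)<\infty .$$

This is assumed throughout. For tightness we add
$$\mathbb E\,\eta(0)^q<\infty\quad\text{for some }q>1. \tag{2.1}$$
The assumptions of [PS] give (2.1) with $q=2$. The current at time $k$ and site $x$ is the finite sum
$$J(k,x)=\sum_m\sum_{j\le\eta(m)}\bigl(\mathbf 1\{X^{m,j}_k\le x\}-\mathbf 1\{m\le0\}\bigr).$$

Let $\tau_x$ be the time a walk takes to go from $x$ to $x+1$. Set
$$a_x=E_\omega\tau_x=1+2\sum_{i\le x}\rho_i\cdots\rho_x,\qquad R_x=\sum_{i\ge x}\rho_x\cdots\rho_i,\qquad A_x=a_x(1+R_{x+1}).$$
In the diffusive regime we use one of two hypotheses.

**Assumption 2.** $P$ is stationary and ergodic, and $E_PA_0^p<\infty$ for some $p>2$.

**Assumption 3.** $P$ is i.i.d., and $E_P\rho_0^p<1$ for some $p>2$.

Assumption 3 implies Assumption 2, by Minkowski's inequality and the independence of $a_0$ and $R_1$. The environments of [PS] satisfy Assumption 3.

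For $x<0$ we read $\sum_{0<y\le x}$ as $-\sum_{x<y\le0}$. The speed is $v=1/E_Pa_0$. Define
$$f_x=v(1+R_x+R_{x+1}),\qquad F(x)=\sum_{0<y\le x}f_y,\qquad G(x)=v\sum_{0<y\le x}a_{y-1},$$
$$h(x)=G(x)-x,\qquad Z_{nt}=h(\lfloor ntv\rfloor),\qquad \sigma_1^2=v^3E_P\operatorname{Var}_\omega\tau_0,\qquad \sigma_2^2=v^2\operatorname{Var}_Pa_0 .$$
The two currents of [PS] are
$$Y_n(t,r)=J\bigl(\lfloor nt\rfloor,\lfloor ntv+r\sqrt n\rfloor\bigr),\qquad Y^{(q)}_n(t,r)=J\bigl(\lfloor nt\rfloor,\lfloor ntv-Z_{nt}+r\sqrt n\rfloor\bigr).$$
Their centered versions are $V_n=Y_n-E_\omega Y_n$ and $V^{(q)}_n=Y_n^{(q)}-E_\omega Y^{(q)}_n$.

For processes, $\Rightarrow$ means weak convergence in the supremum norm on every compact parameter set. The limits are continuous, so this implies Skorokhod convergence. Let $B$ and $Z/\sigma_2$ be standard Brownian motions, and let $\beta$ and $\beta_t$ ($t>0$) be two-sided standard Brownian motions, all independent. For a function $S$ put $\mathcal HS(t,y)=\mathbf E\,S(y-\sigma_1B_t)$, with the expectation over $B$ only.

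We begin with the quenched mean. Let $\mathcal F_j=\sigma(\omega_i:i\le j)$ and
$$\mathcal P_jg=E_P[g\mid\mathcal F_j]-E_P[g\mid\mathcal F_{j-1}],\qquad \Theta_{p}(g)=\sum_{j\in\mathbb Z}\|\mathcal P_jg\|_{p}.$$
Under Assumption 3, $\Theta_2$ is finite for $f_0$ and for every square-integrable function of finitely many sites.

**Theorem 2.1.** *Let Assumption 3 hold and let $\Theta_2(\bar\mu)<\infty$. Put $\xi_m=\bar\mu(\theta^m\omega)-\mu f_m$ and $\gamma^2=\lim_N N^{-1}\operatorname{Var}_P(\xi_1+\dots+\xi_N)$.*

*(a) With $\Lambda_n(t,r)=\mu\bigl(F(\lfloor ntv+r\sqrt n\rfloor)-v\lfloor nt\rfloor\bigr)$,*
$$\bigl(n^{-1/4}(E_\omega Y_n-\Lambda_n)(t,r),\ n^{-1/2}Z_{nt}\bigr)\Rightarrow\bigl(\gamma\,\mathcal H\beta(t,r+Z(t)),\ Z(t)\bigr).$$

*(b) Jointly, in the sense of finite-dimensional distributions on $\{t>0\}$,*
$$n^{-1/4}\bigl(E_\omega Y_n(t,r)-\mu r\sqrt n-\mu Z_{nt}\bigr)\to\mu\sigma_2v^{-1/2}\beta_t(r)+\gamma\,\mathcal H\beta(t,r+Z(t)),$$
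$$n^{-1/4}\bigl(E_\omega Y_n^{(q)}(t,r)-\mu r\sqrt n\bigr)\to\mu\sigma_2v^{-1/2}\beta_t(r-Z(t))+\gamma\,\mathcal H\beta(t,r).$$

The second limit in (b) confirms the conjecture at the end of Section 2 of [PS]. (The exponent printed there is $-1/4$, which we read as $1/4$.) Some condition on $\bar\mu$ is needed.

**Proposition 2.2.** *Let Assumption 3 hold with $\omega_0$ nonconstant, and let $0<\varepsilon_n\to0$. There is an initial law with $\eta(m)\in\{0,1\}$ for which $E_\omega Y^{(q)}_n(1,0)/(\varepsilon_n\sqrt n)$ is not tight.*

We turn to the centered current. For an integrable process $\zeta(u)$ with an independent copy $\zeta'$, define
$$\Gamma^{\rm dyn}_\zeta(u,u')=\tfrac12\mathbf E\bigl[|\zeta(u)-\zeta'(u')|-|\zeta(u)-\zeta(u')|\bigr],$$
$$\Gamma^{\rm in}_\zeta(u,u')=\tfrac12\mathbf E\bigl[|\zeta(u)|+|\zeta'(u')|-|\zeta(u)-\zeta'(u')|\bigr],$$
and $\Gamma_\zeta=\mu\Gamma^{\rm dyn}_\zeta+\sigma_0^2\Gamma^{\rm in}_\zeta$. The identity $x\wedge y=(x+y-|x-y|)/2$ gives
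$$\Gamma^{\rm dyn}_\zeta(u,u')=\int\operatorname{Cov}\bigl(\mathbf 1\{z\le\zeta(u)\},\mathbf 1\{z\le\zeta(u')\}\bigr)\,dz. \tag{2.2}$$
Let $V^0$ be the continuous centered Gaussian field with covariance $\Gamma_\zeta$ for $\zeta(t,y)=y-\sigma_1B_t$. This is the field $V^0$ of [PS]. For this $\zeta$, the covariance of $\mathcal H\beta$ is $\Gamma_\zeta^{\rm in}$.

Put $M^{m,j}_k=G(X_k^{m,j})-vk$. The current in harmonic coordinates is
$$K_n(t,y)=\sum_m\sum_{j\le\eta(m)}I_n^{m,j}(t,y),\qquad I_n^{m,j}(t,y)=\mathbf 1\{M^{m,j}_{\lfloor nt\rfloor}\le y\sqrt n\}-\mathbf 1\{m\le0\}.$$
Since $G$ is strictly increasing,
$$J(\lfloor nt\rfloor,x)=K_n\bigl(t,\,n^{-1/2}(G(x)-v\lfloor nt\rfloor)\bigr). \tag{2.3}$$

**Theorem 2.3.** *Let Assumption 2 and (2.1) hold. For $P$-a.e. $\omega$, we have $n^{-1/2}E_\omega K_n(t,y)\to\mu y$ locally uniformly, and*
$$n^{-1/4}(K_n-E_\omega K_n)\Rightarrow V^0\quad\text{under }P_\omega .$$
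*Without (2.1) the same holds for finite-dimensional distributions.*

**Theorem 2.4.** *Let Assumption 3 and (2.1) hold, and take $V^0$ independent of $(Z,\beta)$.*

*(a) For $P$-a.e. $\omega$, $n^{-1/4}V_n^{(q)}\Rightarrow V^0$ under $P_\omega$.*

*(b) Under $\mathbb P$, $\bigl(n^{-1/4}V_n(t,r),n^{-1/2}Z_{nt}\bigr)\Rightarrow\bigl(V^0(t,r+Z(t)),Z(t)\bigr)$. If also $\Theta_2(\bar\mu)<\infty$, then*
$$n^{-1/4}(Y_n-\Lambda_n)(t,r)\Rightarrow(V^0+\gamma\mathcal H\beta)(t,r+Z(t)).$$

*(c) Suppose $\omega_0$ is nonconstant. For $P$-a.e. $\omega$ and every continuous $z$ with $z(0)=0$, there is a subsequence along which $n^{-1/4}V_n(t,r)\Rightarrow V^0(t,r+z(t))$ under $P_\omega$. In particular, the quenched law of $n^{-1/4}(V_n(1,0),V_n(2,0))$ does not converge.*

The remaining transient environments are described by the Kesten exponent [KKS].

**Assumption 4.** $P$ is i.i.d. and uniformly elliptic, $\log\rho_0$ is nonlattice, and $E_P\rho_0^\kappa=1$ for some $\kappa\in(0,2]$.

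Put $c_n=n^{1/\kappa}$ for $\kappa<2$ and $c_n=\sqrt{n\log n}$ for $\kappa=2$. Put $D_n=1/v$ for $\kappa>1$ and $D_n=0$ for $\kappa<1$. For $\kappa=1$, let $D_n\sim\text{const}\cdot\log n$ be the centering function of [PSa]. The hitting times have the following limit $L$; see Section 6.

- If $\kappa<2$, let $\Pi=\{(u_i,\lambda_i)\}$ be a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $c\,du\,\lambda^{-\kappa-1}d\lambda$, where $c=c(P)>0$. Let $\mathbf e_i$ be independent standard exponentials. Then $L(t)=\sum_{0<u_i\le t}\lambda_i\mathbf e_i$. For $\kappa\ge1$ this means the limit as $\delta\to0$ of the sum over $\lambda_i>\delta$, minus $ct\log(1/\delta)$ if $\kappa=1$ and minus $ct\delta^{1-\kappa}/(\kappa-1)$ if $\kappa>1$.
- If $\kappa=2$, then $L=\sigma'B+\sigma''\Pi$, where $\Pi$ is a Brownian motion independent of $B$, and $\sigma',\sigma''$ depend on $P$.

For $1\le\kappa\le2$ define
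$$b_n=c_n/D_n,\qquad J_n(t,r)=J(\lfloor ntD_n\rfloor,\lfloor nt+rb_n\rfloor),\qquad \zeta(t,r)=r+L(t).$$
For $\kappa<1$ define
$$b_n=n,\qquad J_n(t,r)=J(\lfloor tc_n\rfloor,\lfloor rn\rfloor),\qquad \zeta(t,r)=\sup\{z:L(z)<L(r)-t\}.$$

**Theorem 2.5.** *Let Assumption 4 hold. Under $\mathbb P$, the finite-dimensional distributions of*
$$\bigl(b_n^{-1}E_\omega J_n,\ b_n^{-1/2}(J_n-E_\omega J_n)\bigr)$$
*converge to those of $(\mu\,\mathbf E[\zeta\mid\Pi],\mathcal V)$. Given $\Pi$, the field $\mathcal V$ is centered Gaussian with covariance $\Gamma_\zeta$, computed under the conditional law of $\zeta$ given $\Pi$.*

For example, when $1<\kappa<2$ the two scales are $n^{1/\kappa}$ and $n^{1/(2\kappa)}$, and the quenched mean converges in $t$ to a stable Lévy process.

**Proposition 2.6.** *Let Assumption 4 hold with $1<\kappa\le2$, and let $\eta(m)$ be Poisson with mean $\mu f_m$. Then*
$$b_n^{-1/2}\sup_{[0,3]\times[-1,1]}|J_n-E_\omega J_n|\to\infty\quad\text{in }\mathbb P\text{-probability}.$$

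## 3. Estimates for the walk and the environment

We have $a_x=1+\rho_x(1+a_{x-1})$ and $R_x=\rho_x(1+R_{x+1})$. Hence
$$f_x\omega_x=v(1+R_{x+1}),\qquad f_x(1-\omega_x)=vR_x,\qquad f_x-va_{x-1}=v(A_x-A_{x-1}). \tag{3.1}$$
So $f\ge v$ is an invariant measure for the walk, with net flux $v$ across each bond. Also $E_Pf_0=1$ and
$$F(x)=G(x)+v(A_x-A_0). \tag{3.2}$$

The recursion for $a_x$ shows that $M^m$ is a $P_\omega$-martingale. Its increment from $x$ is $v(a_x-1)$ or $-v(a_{x-1}+1)$. A walk at $x$ never returns with probability $\omega_x/(1+R_{x+1})$. Therefore any walk visits $x$ at most $f_x/v$ times on average.

Let $s_x=\operatorname{Var}_\omega\tau_x$. A first-step decomposition gives $s_x=\rho_xs_{x-1}+(a_x-1)^2+\rho_x(1+a_{x-1})^2$. Iterating with a reflecting barrier, which is then sent to $-\infty$, we get
$$s_0\le5\sum_{j\le0}\rho_{j+1}\cdots\rho_0\,a_j^2. \tag{3.3}$$
By stationarity, $E_Ps_0\le5E_PA_0^2$.

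Write $w_n(m;u)=E_\omega I_n^m(u)$ for $u=(t,y)$. In the diffusive regime, constants in almost sure statements may depend on $\omega$.

**Lemma 3.1.** *Under Assumption 2 the following hold for $P$-a.e. $\omega$.*

*(a) For each $C_0$ there is $C$ such that, if $|m|\le C_0n$ and $k+\ell\le C_0n$, then*
$$E_\omega\max_{i\le\ell}|M^m_{k+i}-M^m_k|^p\le C\ell^{p/2-1}n .$$

*(b) For each compact $\mathcal K$ there is $C$ such that*
$$P_\omega(I^m_n\not\equiv0\text{ on }\mathcal K)\le C(1+|m|/\sqrt n)^{-p}.$$
*This probability vanishes for $|m|>Cn$.*

*(c) If $m_n/\sqrt n\to z$ and $t_{i,n}\to t_i$ for $i\le N$, then under $P_\omega$ the vector $(n^{-1/2}M^{m_n}_{\lfloor nt_{i,n}\rfloor})_i$ converges in law to $(z+\sigma_1B_{t_i})_i$.*

*Proof.* (a) Let $g_x$ be the $p$th absolute moment of the increment of $M$ from $x$. By (3.1), $f_xg_x\le C(A_x^p+A_{x-1}^p)$. The Burkholder and Hölder inequalities, with the bound on visits, bound the left side by
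$$C\ell^{p/2-1}\sum_{|x|\le2C_0n}f_xg_x .$$
Now apply the ergodic theorem.

(b) The increments of $G$ are at least $v$, so $|M^m_0|\ge v|m|$, with the sign of $m$. The event therefore forces $\max_{k\le Cn}|M^m_k-M^m_0|\ge v|m|-C\sqrt n$. For $|m|\le Cn$ use (a). For larger $|m|$ the event is impossible, because $|X^m_k-m|\le k$.

(c) For $t>0$, let $T(t)$ be the time at which $X^{m_n}$ hits $\lfloor nvt\rfloor$. Then
$$M^{m_n}_{T(t)}=G(m_n)-v\sum_{m_n\le x<\lfloor nvt\rfloor}(\tau_x-a_x),$$
with independent summands. The ergodic theorem gives $G(m_n)/\sqrt n\to z$ and shows that the variance is asymptotic to $\sigma_1^2nt$. Applied to truncated second moments, it also gives Lindeberg's condition. So the claim holds with $T(t_i)$ in place of $\lfloor nt_{i,n}\rfloor$.

Since $M^{m_n}_{T(t)}=G(\lfloor nvt\rfloor)-vT(t)$, it follows that $T(t)/n\to t$ in probability. By (a), $M^{m_n}$ oscillates by more than $\varepsilon\sqrt n$ on a given time interval of length $2\delta n$ with probability at most $C\varepsilon^{-p}\delta^{p/2-1}$. This allows us to replace $T(t_i)$ by $\lfloor nt_{i,n}\rfloor$, and it also covers $t_i=0$. ∎

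**Lemma 3.2.** *Let $g_m\ge0$ have Cesàro mean $\bar g<\infty$ in both directions. Suppose that $|\phi_n(m)|\le C(1+|m|/\sqrt n)^{-2}$. Suppose also that, for a.e. $z$, $\phi_n(m_n)\to\phi(z)$ whenever $m_n/\sqrt n\to z$. Then $n^{-1/2}\sum_mg_m\phi_n(m)\to\bar g\int\phi$.*

*Proof.* The measures $n^{-1/2}\sum g_m\delta_{m/\sqrt n}$ converge vaguely to $\bar g\,dz$. On bounded intervals the claim is thus the extended continuous mapping theorem. Since $\sum_{|m|\le N}g_m\le CN$, the terms with $|m|>\lambda\sqrt n$ contribute $O(1/\lambda)$. ∎

For a random sequence $(\xi_m)$ and a parity $e\in\{0,1\}$, put
$$S^e_n(z)=n^{-1/4}\sum_{0<m\le\lfloor z\sqrt n\rfloor,\ m\equiv e\ (2)}\xi_m,\qquad S_n=S_n^0+S_n^1 .$$
Call $\xi$ *regular* if each sequence $S^e_n$ is tight with continuous limit points, and $\|\sup_{|z|\le\lambda}|S^e_n(z)|\,\|_2\le C\sqrt\lambda$ for all $n$ and all $\lambda\ge1$.

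**Lemma 3.3.** *Let Assumption 3 hold.*

*(a) Almost surely, for every $C$,*
$$\max_{|x|\le Cn}|h(x)|=o(n^{2/3}),\qquad\max_{|x|\le Cn,\ |j|\le Cn^{2/3}}|h(x+j)-h(x)|=o(\sqrt n).$$

*(b) If $\Theta_2(\bar\mu)<\infty$, the sequence $\xi$ of Theorem 2.1 is regular. Moreover, jointly for finitely many $t_i>0$,*
$$n^{-1/2}Z_{n\cdot}\Rightarrow Z,\qquad S_n\Rightarrow\gamma\beta,\qquad \frac{h(\lfloor nvt_i\rfloor+\lfloor z\sqrt n\rfloor)-h(\lfloor nvt_i\rfloor)}{n^{1/4}}\Rightarrow\frac{\sigma_2}{\sqrt v}\beta_{t_i}(z).$$
*The first limit needs no condition on $\bar\mu$.*

*Proof.* A centered $g$ equals $\sum_j\mathcal P_jg$. For each $j$, the variables $(\mathcal P_jg)\circ\theta^m$ are martingale differences in $m$. Burkholder's inequality gives, for $p'\ge2$,
$$\Bigl\|\max_{\ell\le N}\Bigl|\sum_{m=1}^\ell g\circ\theta^m\Bigr|\Bigr\|_{p'}\le C\,\Theta_{p'}(g)\sqrt N, \tag{3.4}$$
and the same bound holds on a parity class. The projection $\mathcal P_j$ annihilates each term of $a_0$ or $f_0$ that does not involve $\rho_j$. The other terms have total $L^p$ norm $O(\|\rho_0\|_p^{|j|})$. Hence $\Theta_p(a_0)$ and $\Theta_p(f_0)$ are finite.

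(a) Use (3.4) and, for the second maximum, a union bound over blocks of length $n^{2/3}$. The probabilities of exceeding $\varepsilon n^{2/3}$ and $\varepsilon\sqrt n$ are $O(n^{-p/6})$ and $O(n^{(2-p)/6})$. Apply Borel–Cantelli along powers of $2$.

(b) Let $g^\ell=E_P[g\mid\omega_{-\ell},\dots,\omega_\ell]$. This conditional expectation commutes with $\mathcal P_j$. So $\Theta_2(g)<\infty$ implies $\Theta_2(g-g^\ell)\to0$ by dominated convergence. By (3.4), we may therefore replace $a_0$ and $\xi_0$ by functions of finitely many sites.

For such functions, tightness and each separate limit follow from Donsker's theorem for finitely dependent sequences. On compact sets, the processes on the scale $n^{1/4}$ depend on disjoint windows of length $n^{2/3}$ around $0$ and the points $nvt_i$. Deleting slightly larger windows from the sum $Z_{n\cdot}$ changes it by $o_P(\sqrt n)$. This proves independence of the limits.

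Finally, $\operatorname{Cov}(a_0,a_j)=(E_P\rho_0)^{|j|}\operatorname{Var}a_0$ and $v=(1-E_P\rho_0)/(1+E_P\rho_0)$. So the diffusion constant of $h$ is $\sigma_2^2/v$. ∎

By (2.3), $Y_n(t,r)=K_n(t,y_n(t,r))$ and $Y^{(q)}_n(t,r)=K_n(t,y_n^{(q)}(t,r))$, where $y_n$ and $y_n^{(q)}$ depend only on $\omega$. Lemma 3.3(a) gives, almost surely and locally uniformly,
$$y_n(t,r)=r+n^{-1/2}Z_{nt}+o(1),\qquad y_n^{(q)}(t,r)=r+o(1). \tag{3.5}$$

## 4. The quenched mean of the current

A direct expansion on the scale $n^{1/4}$ would need a rate in the quenched central limit theorem. We avoid this by subtracting the stationary profile, whose current is known exactly, and summing the remainder by parts.

**Lemma 4.1.** *Let Assumption 2 hold. Let $\xi$ be regular, either under $P$ or under $P_\omega$ for a fixed $\omega$ satisfying Lemma 3.1. Then*
$$n^{-1/4}\sum_m\xi_mw_n(m;\cdot)-\mathcal HS_n\to0$$
*locally uniformly in probability. If $S_n\Rightarrow S$, then $\mathcal HS_n\Rightarrow\mathcal HS$, jointly with anything that converges jointly with $S_n$.*

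*Proof.* Two walks started on sites of equal parity cannot change order without meeting. By coalescing them, we see that
$$\pi_n(m)=P_\omega(M^m_{\lfloor nt\rfloor}\le y\sqrt n)$$
decreases from $1$ to $0$ along each parity class. Let $\zeta^e_n$ be an auxiliary variable on $2\mathbb Z+e$ with $\mathbf P(\zeta_n^e\ge m)=\pi_n(m)$ for $m\equiv e$. Then
$$n^{-1/4}\sum_{m\equiv e}\xi_mw_n(m;t,y)=\mathbf E\,S_n^e(\zeta^e_n/\sqrt n). \tag{4.1}$$

Along any sequence $(t_n,y_n)\to(t,y)$, Lemma 3.1(c) shows that $\zeta^e_n/\sqrt n$ converges in law to $y-\sigma_1B_t$. Lemma 3.1(b) bounds its second moment. Hence the $L^1$-Wasserstein distance $d_n$ between these two laws tends to $0$, uniformly on compact sets of $(t,y)$.

Summing the regularity bound over dyadic ranges gives $\|\sup_{|z|\ge\lambda}|S^e_n(z)/z|\,\|_2\le C\lambda^{-1/2}$. Together with tightness on compacts, this yields for each $\varepsilon>0$ a constant $C_\varepsilon$ with the following property. For large $n$, with probability at least $1-\varepsilon$, there is a $C_\varepsilon$-Lipschitz function $\tilde S$ such that
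$$|S_n^e(z)-\tilde S(z)|\le\varepsilon(1+|z|)\quad\text{for all }z.$$
On this event, (4.1) differs from $\mathcal HS^e_n$ by at most $C_\varepsilon d_n+C\varepsilon$. Adding the two parities proves the first claim. The same tail bound and the continuous mapping theorem prove the second. ∎

*Proof of Theorem 2.1.* We have the exact identity
$$\sum_mf_m\bigl(P_\omega(X^m_k\le x)-\mathbf 1\{m\le0\}\bigr)=F(x)-vk .$$
It is clear at $k=0$. Each further step changes the left side by $-f_x\omega_x+f_{x+1}(1-\omega_{x+1})=-v$, because $f$ is invariant. Thus, with $k=\lfloor nt\rfloor$ and $y=n^{-1/2}(G(x)-vk)$,
$$E_\omega J(k,x)=\mu(F(x)-vk)+\sum_m\xi_mw_n(m;t,y). \tag{4.2}$$
By Lemmas 3.3(b) and 4.1, the last sum divided by $n^{1/4}$ converges as a process in $(t,y)$ to $\gamma\mathcal H\beta$. This holds jointly with the limits in Lemma 3.3(b). Substituting (3.5) proves (a).

For (b), let $x$ be the position of either observer, so that $x-ntv=O_P(\sqrt n)$. Since $A_0\in L^2$, the maximum of $A$ over $O(\sqrt n)$ given sites is $o_P(n^{1/4})$. By (3.2),
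$$F(x)-vk=(x-vk+Z_{nt})+\bigl(h(x)-h(\lfloor ntv\rfloor)\bigr)+o_P(n^{1/4}).$$
The first bracket is $r\sqrt n+Z_{nt}+O(1)$ for $Y_n$, and $r\sqrt n+O(1)$ for $Y_n^{(q)}$. By Lemma 3.3(b), the second bracket divided by $n^{1/4}$ converges to $\sigma_2v^{-1/2}\beta_t$, evaluated at $r$ and at $r-Z(t)$ respectively. Insert this in (4.2) and use (3.5). ∎

*Proof of Proposition 2.2.* Put $w_n(m)=w_n(m;1,y_n^{(q)}(1,0))$ and
$$\ell_n(g)=(\varepsilon_n\sqrt n)^{-1}\sum_mg(\theta^m\omega)w_n(m).$$
For $0\le g\le1$, this is the quantity in the proposition when $\eta(m)$ is Bernoulli with mean $g(\theta^m\omega)$. The maps $\ell_n:L^\infty(P)\to L^0(P)$ are linear and continuous. Suppose that $(\ell_n(g))_n$ is tight for every such $g$. Then, by Banach–Steinhaus, the whole family $\{\ell_n(g):n\ge1,\ \|g\|_\infty\le1\}$ is tight.

The shift is aperiodic. Rokhlin's lemma gives a tower of height $2\lceil\lambda\sqrt n\rceil$ and measure at least $1/2$. Let $g_n$ be the indicator of its upper half. With probability at least $1/(5\lambda)$ for large $n$, $\omega$ lies in one of the top $\lfloor\sqrt n\rfloor$ levels of the lower half. Since $w_n(m)\ge0$ for $m>0$, on this event
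$$\varepsilon_n\ell_n(g_n)\ge n^{-1/2}\sum_{\sqrt n<m\le\lambda\sqrt n}w_n(m)-n^{-1/2}\sum_{m<-\lambda\sqrt n/2}|w_n(m)| .$$
By (3.5) and Lemmas 3.1 and 3.2, the right side converges a.s. to
$$\int_1^\lambda\mathbf P(\sigma_1B_1>z)\,dz-\int_{\lambda/2}^\infty\mathbf P(\sigma_1B_1>z)\,dz .$$
This is positive for large $\lambda$, which contradicts tightness. ∎

## 5. The centered current

The main estimate bounds the number of particles whose contribution varies over a small square. Its proof compares the particles with the stationary system.

**Lemma 5.1.** *Let Assumption 2 and (2.1) hold, and let $\mathcal K$ be a compact rectangle. For $Q\subset\mathcal K$ put $\chi_Q(m)=P_\omega(I^m_n\text{ is not constant on }Q)$. There is $\alpha>0$ such that, for a.e. $(\omega,\eta)$,*
$$n^{-1/2}\sum_m\eta(m)\chi_Q(m)\le C\delta^{\alpha}$$
*for all $n$, all $\delta\in[1/n,1]$, and all rectangles $Q\subset\mathcal K$ with sides at most $\delta$.*

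*Proof.* Let $(t_0,y_0)$ be the lower left corner of $Q$. Put $k_0=\lfloor nt_0\rfloor$ and $\alpha_1=(p-2)/(4p)$. If $I^m_n$ is not constant on $Q$, then one of the following holds:
$$\max_{i\le2n\delta}|M^m_{k_0+i}-M^m_{k_0}|>\delta^{\alpha_1}\sqrt n,\qquad\text{or}\qquad|M^m_{k_0}-y_0\sqrt n|\le2\delta^{\alpha_1}\sqrt n .$$

By Lemma 3.1(a),(b), the part of $\chi_Q(m)$ due to the first alternative is at most
$$C\min\{\delta^{(p-2)/4},(1+|m|/\sqrt n)^{-2}\}.$$
The sum of this over $m$ is at most $C\sqrt n\,\delta^{(p-2)/8}$.

The second alternative says that $X^m_{k_0}$ lies in an interval $[x_1,x_2]$, not depending on $m$, with $|x_i|\le Cn$ and $G(x_2)-G(x_1)\le4\delta^{\alpha_1}\sqrt n$. Use $f\ge v$, the invariance of $f$, identity (3.2) and $a_x\le A_x$:
$$\sum_mP_\omega(X^m_{k_0}\in[x_1,x_2])\le\frac1v\sum_{x=x_1}^{x_2}f_x\le\frac4v\delta^{\alpha_1}\sqrt n+A_{x_2}.$$
The ergodic theorem for $A^p$ gives $A_{x_2}\le Cn^{1/p}\le C\sqrt n\,\delta^{1/2-1/p}$.

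Altogether, $\sum_m\chi_Q(m)\le C\sqrt n\,\delta^{\alpha_2}$ for some $\alpha_2>0$. The sequence $\eta$ is stationary and ergodic under $\mathbb P$, so (2.1) and Lemma 3.1(b) give $\sum_m\eta(m)^q\chi_Q(m)\le C\sqrt n$. Hölder's inequality finishes the proof, with $\alpha=\alpha_2(1-1/q)$. ∎

We use the bracketing theorem [VW, Theorem 2.11.9] in the following form. For each $n$, let $U_{n,i}$ be finitely many independent processes on a totally bounded metric space, bounded by a constant that tends to $0$ with $n$. Let $N_n(\varepsilon)$ be the least size of a partition of the space in which every cell $Q$ satisfies
$$\sum_i\mathbf E\sup_{u,u'\in Q}|U_{n,i}(u)-U_{n,i}(u')|^2\le\varepsilon^2 .$$
Suppose that, for every $\delta_n\downarrow0$,
$$\sup_{d(u,u')<\delta_n}\sum_i\mathbf E|U_{n,i}(u)-U_{n,i}(u')|^2\to0,\qquad\int_0^{\delta_n}\sqrt{\log N_n(\varepsilon)}\,d\varepsilon\to0 .$$
Then $\sum_i(U_{n,i}-\mathbf EU_{n,i})$ is asymptotically tight in the supremum norm.

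*Proof of Theorem 2.3.* Along $(t_n,y_n)\to(t,y)$, Lemmas 3.1 and 3.2 give
$$n^{-1/2}E_\omega K_n(t_n,y_n)\to\mu\int\bigl(\mathbf P(z\le y-\sigma_1B_t)-\mathbf 1\{z\le0\}\bigr)dz=\mu y .$$
This proves the first claim. For the second, write $K_n-E_\omega K_n=K_n^{\rm in}+K_n^{\rm dyn}$, where
$$K_n^{\rm in}=\sum_m\bigl(\eta(m)-\bar\mu(\theta^m\omega)\bigr)w_n(m;\cdot),\qquad K_n^{\rm dyn}=\sum_m\sum_{j\le\eta(m)}\bigl(I_n^{m,j}-w_n(m;\cdot)\bigr).$$

Under $P_\omega$, the variables $\eta(m)-\bar\mu(\theta^m\omega)$ are independent and centered. Birkhoff's theorem for $\theta^2$ shows that their variances have Cesàro limits on each parity class. It also gives Lindeberg's condition. By the Donsker–Prokhorov theorem and Doob's inequality, the sequence is regular for a.e. $\omega$, and $S_n\Rightarrow\sigma_0\beta$. Lemma 4.1 gives $n^{-1/4}K_n^{\rm in}\Rightarrow\sigma_0\mathcal H\beta$.

Now fix a typical pair $(\omega,\eta)$. Then $n^{-1/4}K_n^{\rm dyn}$ is a sum of independent centered processes bounded by $n^{-1/4}$. Its covariance is
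$$n^{-1/2}\sum_m\eta(m)\operatorname{Cov}_\omega(I^m_n(u),I_n^m(u')).$$
By Lemmas 3.1 and 3.2 and formula (2.2), this tends to $\mu\Gamma_\zeta^{\rm dyn}(u,u')$ with $\zeta(t,y)=y-\sigma_1B_t$. So the finite-dimensional distributions have the corresponding Gaussian limit. We have not yet used (2.1).

For tightness, apply the bracketing theorem to the processes $n^{-1/4}I_n^{m,j}$ on $\mathcal K$. Lemma 5.1 gives the first condition. It also gives $N_n(\varepsilon)\le C\varepsilon^{-4/\alpha}$ when $Cn^{-\alpha}\le\varepsilon^2\le1$.

For smaller $\varepsilon$, partition $\mathcal K$ by the values of $k=\lfloor nt\rfloor$ and $x=\max\{x':G(x')\le y\sqrt n+vk\}$. There are at most $Cn^2$ cells, and all the processes are constant on each cell. So $N_n(\varepsilon)\le C\varepsilon^{-4/\alpha}$ holds for all $\varepsilon\le1$, uniformly in $n$. This gives the second condition.

The limit of the dynamic part does not depend on $\eta$, while the initial part is a function of $(\omega,\eta)$. The two parts therefore converge jointly under $P_\omega$ to independent limits. Their sum has covariance $\Gamma_\zeta$. ∎

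*Proof of Theorem 2.4.* Part (a) follows from Theorem 2.3 and (3.5).

The quenched limit in Theorem 2.3 does not depend on $\omega$. Under $\mathbb P$, that convergence therefore holds jointly with, and independently of, any weakly convergent sequence of functions of $\omega$. Part (b) now follows from (3.5), Lemma 3.3, Theorem 2.1(a) and continuity of composition.

For (c), note that $\sigma_2>0$. Let $d$ metrize locally uniform convergence, and fix $z$ and $\varepsilon>0$. Wiener measure has full support. By Fatou's lemma, the event
$$\liminf_nd(n^{-1/2}Z_{n\cdot},z)\le\varepsilon$$
therefore has positive probability. Changing finitely many $\omega_x$ changes $a_x$, for large $x$, by a multiple of $\rho_0\cdots\rho_x$, which is summable. So $h$ changes by a bounded function on $[0,\infty)$. The event is thus a tail event and has probability one.

Using a countable dense set, we conclude that almost surely every $z$ is a limit point of $n^{-1/2}Z_{n\cdot}$. Theorem 2.3 and (3.5) give the subsequential limits.

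These limits differ. If $\sigma_0>0$, the variance of $V^0(2,z(2))$ is unbounded in $z(2)$. If $\sigma_0=0$, then by (2.2) the covariance of $V^0(1,0)$ and $V^0(2,z(2))$ is positive at $z(2)=0$ and tends to $0$ as $z(2)\to\infty$. ∎

## 6. The regimes $0<\kappa\le2$

Let Assumption 4 hold. Take the $\tau_x$, $x\in\mathbb Z$, independent under $P_\omega$. Put
$$T_x=\sum_{0<y\le x}\tau_{y-1},\qquad L_n(t)=(T_{\lfloor nt\rfloor}-ntD_n)/c_n .$$
We use the following known facts.

**(F1)** The quenched law of $(L_n(t_i))_{i\le N}$, viewed as a random probability measure, converges in distribution to the law of $(L(t_i))_{i\le N}$ given $\Pi$.

For $\kappa<2$ and $t_i\ge0$ this is contained in [PSa, Theorem 1.4]. For $\kappa<1$ we also need negative $t_i$, and these follow by stationarity.

For $\kappa=2$, [DG, Theorem 3 and the remark following it] gives two limits. First, $(E_\omega T_n-n/v)/c_n$ has a centered normal limit. Second, the quenched law of $(T_n-E_\omega T_n)/c_n$ converges in probability to a fixed centered normal law. (It is stated there for the occupation time of $[0,n)$, which differs from $T_n$ by $O(1)$ in $L^1(\mathbb P)$.) Increments of $T$ over disjoint intervals are $P_\omega$-independent. Truncating the series for $a_x$ at the left end of each interval makes their quenched means $P$-independent, at a cost $O(1)$ in $L^1$. This gives (F1).

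**(F2)** $P(a_0>u)\le Cu^{-\kappa}$ [Ke]. Moreover, $n^{-1/\kappa}\max_{1\le x\le n}R_x$ converges in law to a strictly positive (Fréchet) variable [HRRV].

**(F3)** $\mathbb P(\inf_kX^0_k\le-d)\le Ce^{-cd}$ [DG, Section 3.2].

For a point $u=(t,r)$, let $(k,x)$ be the arguments of $J$ in $J_n(u)$. Define
$$H=T_{x+1}-k,\qquad\zeta_n(u)=\max\{m:T_m<H\}.$$
Let $\bar X^m$ be the running maximum of $X^m$. For each $m$, the events $\{\bar X^m_k\le x\}$, as $u$ varies, have the same joint quenched law as the events
$$\{T_{x+1}-T_m>k\}=\{m\le\zeta_n(u)\}.$$
Let $\zeta_n^+(u)$ be defined in the same way with $x$ replaced by $x+d_n$, where $d_n=\lceil\log^2n\rceil$.

**Lemma 6.1.** *The quenched law of $(\zeta_n(u_i)/b_n)_{i\le N}$ converges in distribution to the law of $(\zeta(u_i))_{i\le N}$ given $\Pi$. Also, $(\zeta_n^+-\zeta_n)/b_n\to0$ in $\mathbb P$-probability. The variables $E_\omega|\zeta_n/b_n|^{3/2}$ and $E_\omega|\zeta^+_n/b_n|^{3/2}$ are tight.*

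*Proof.* Let $\kappa\ge1$. By (F1), $T_j/(jD_j)\to1$ in $\mathbb P$-probability. Since $D_{\lfloor zb_n\rfloor}/D_n\to1$ for $z>0$, stationarity gives $T_{\lfloor zb_n\rfloor}/c_n\to z$ for every real $z$. It also gives $H/c_n=r+L_n(t)+o_{\mathbb P}(1)$. By monotonicity of $T$,
$$\zeta_n/b_n=r+L_n(t)+o_{\mathbb P}(1).$$
The same holds for $\zeta_n^+$, and (F1) applies.

Let $\kappa<1$. Then $H/c_n=L_n(r)-t+o_{\mathbb P}(1)$, also when $x$ is replaced by $x+d_n$. The process $L$ increases strictly from $-\infty$ to $\infty$, and $L(r)-L(z)$ has no atoms for $z\neq r$. So, outside an event of small probability, both $\zeta_n/n$ and $\zeta_n^+/n$ are located to within $\varepsilon$ by the signs of $L_n(z)-L_n(r)+t$ on a finite grid of points $z\ne r$. Now (F1) and the continuous mapping theorem prove the first two claims.

For the moments, we first show that $E_\omega H^2/c_n^2$ is tight. In (3.3) the product $\rho_{j+1}\cdots\rho_0$ is independent of $a_j$. Choose $\vartheta<1$ with $\vartheta^{-\kappa/2}E_P\rho_0^{\kappa/2}<1$. By (F2),
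$$P(s_0>u)\le\sum_{j\le0}P\bigl(\rho_{j+1}\cdots\rho_0a_j^2>c\,u\,\vartheta^{|j|}\bigr)\le Cu^{-\kappa/2}.$$
Truncating at a large multiple of $n^{2/\kappa}$ and taking expectations gives
$$\operatorname{Var}_\omega H\le\sum_{|y|\le Cn}s_y=O_P(c_n^2).$$
Since $H/c_n$ is tight under $\mathbb P$, Chebyshev's inequality shows that $E_\omega H/c_n$ is tight as well.

Next fix $\varepsilon>0$. Choose $\lambda$ such that $j=\lceil\lambda b_n\rceil$ satisfies $\mathbb P(T_j\le c_n)\le\varepsilon$ for large $n$. Divide $\mathbb Z$ into blocks of length $j$. Call a block *slow* if its crossing time exceeds $c_n$ with $P_\omega$-probability at least $1/2$. A block fails to be slow with probability at most $2\varepsilon$.

By the maximal ergodic inequality, the following holds with probability at least $1-8\varepsilon$: for every $N$, at least half of the first $N$ blocks on each side of $0$ are slow. On that event, Hoeffding's inequality gives
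$$P_\omega(|T_{\pm Nj}|\le Nc_n/8)\le e^{-N/32}.$$
The event $|\zeta_n|>Nj$ forces $|H|\ge|T_{Nj}|\wedge|T_{-Nj}|$. Hence
$$P_\omega(|\zeta_n|>Nj)\le2e^{-N/32}+\frac{64\,E_\omega H^2}{N^2c_n^2}\qquad\text{for all }N\ge1 .$$
This bounds the moment of order $3/2$. The proof for $\zeta_n^+$ is the same. ∎

*Proof of Theorem 2.5.* Fix $u_1,\dots,u_N$, with corresponding $(k_i,x_i)$. Put
$$I_i^m=\mathbf 1\{X^m_{k_i}\le x_i\}-\mathbf 1\{m\le0\},\qquad w_i(m)=E_\omega I_i^m,\qquad \zeta_{n,i}=\zeta_n(u_i).$$
Let $\Gamma_n^{\rm dyn}$ and $\Gamma_n^{\rm in}$ be the two covariance matrices computed from the quenched law of $\zeta_n/b_n$. We claim that, for every stationary ergodic sequence $g_m\ge0$ of functions of $(\omega,\eta)$ with mean $\bar g<\infty$,
$$\begin{aligned}
b_n^{-1}\sum_mg_mw_i(m)&=\bar g\,E_\omega\zeta_{n,i}/b_n+o_{\mathbb P}(1),\\
b_n^{-1}\sum_mg_m|w_i(m)|&=\bar g\,E_\omega|\zeta_{n,i}|/b_n+o_{\mathbb P}(1),\\
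b_n^{-1}\sum_mg_m\operatorname{Cov}_\omega(I_i^m,I_l^m)&=\bar g\,\Gamma^{\rm dyn}_n(i,l)+o_{\mathbb P}(1),\\
b_n^{-1}\sum_mg_mw_i(m)w_l(m)&=\bar g\,\Gamma^{\rm in}_n(i,l)+o_{\mathbb P}(1).
\end{aligned}\tag{6.1}$$

First replace $X$ by $\bar X$. Put $S(x)=\sum_{0<m\le x}g_m$, and let $\zeta_n'$ be a $P_\omega$-independent copy of $\zeta_n$. The four sums are then the expectations, over $\zeta_n$ and $\zeta_n'$ only, of
$$S(\zeta_{n,i}),\qquad|S(\zeta_{n,i})|,\qquad S(\zeta_{n,i}\wedge\zeta_{n,l})-S(\zeta_{n,i}\wedge\zeta'_{n,l}),$$
$$S\bigl(0\vee(\zeta_{n,i}\wedge\zeta'_{n,l})\bigr)-S\bigl(0\wedge(\zeta_{n,i}\vee\zeta'_{n,l})\bigr).$$
The ergodic theorem gives $|S(x)-\bar gx|\le\varepsilon|x|+C_\varepsilon$, with $C_\varepsilon$ random and finite. With Lemma 6.1 this proves (6.1) for $\bar X$.

Returning to $X$ costs at most a constant times
$$b_n^{-1}\sum_i\sum_mg_mP_\omega(X^m_{k_i}\le x_i<\bar X^m_{k_i}).$$
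Only polynomially many $m$ contribute. By (F3) and a union bound, the averaged probability that a walk backtracks by $d_n$ before time $k_i$ decays faster than any power of $n$. So that event contributes $o_{\mathbb P}(1)$. In its absence $x_i<\bar X^m_{k_i}\le x_i+d_n$. This contributes at most $b_n^{-1}$ times the expectation of $S(\zeta^+_{n,i})-S(\zeta_{n,i})$, which is $o_{\mathbb P}(1)$ by Lemma 6.1. This proves (6.1).

The first line of (6.1), with $g_m=\bar\mu(\theta^m\omega)$, handles the quenched mean. For the centered current, fix real $\alpha_1,\dots,\alpha_N$ and put
$$\Xi_n=b_n^{-1/2}\sum_i\alpha_i(J_n-E_\omega J_n)(u_i).$$
Split $\Xi_n$ into a dynamic and an initial part as in Section 5.

Given $(\omega,\eta)$, the dynamic part is a sum of independent centered variables of size $O(b_n^{-1/2})$. Its variance is given by the third line of (6.1) with $g=\eta$. Up to $o_{\mathbb P}(1)$, it therefore depends only on $\omega$.

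Given $\omega$, the initial part is a sum of independent centered variables. Its variance is given by the fourth line with $g_m=\operatorname{Var}_\omega\eta(m)$. Lindeberg's condition holds in probability: apply the second line with
$$g_m=E_\omega\bigl[(\eta(m)-E_\omega\eta(m))^2;\ |\eta(m)-E_\omega\eta(m)|>\lambda\bigr]$$
and let $\lambda\to\infty$.

Conditioning first on $(\omega,\eta)$ and then on $\omega$, we obtain
$$E_\omega e^{\mathrm i\Xi_n}-\exp\Bigl\{-\frac12\sum_{i,l}\alpha_i\alpha_l\bigl(\mu\Gamma_n^{\rm dyn}+\sigma_0^2\Gamma_n^{\rm in}\bigr)(i,l)\Bigr\}\to0$$
in $P$-probability. The quantities $E_\omega\zeta_{n,i}/b_n$, $\Gamma_n^{\rm dyn}$ and $\Gamma_n^{\rm in}$ are integrals of Lipschitz functions against the quenched law of $\zeta_n/b_n$ or its square. By Lemma 6.1 they converge jointly in distribution to their counterparts for $\zeta$ given $\Pi$. The joint characteristic functions therefore converge. ∎

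*Proof of Proposition 2.6.* Let $N=\lfloor\varepsilon n^{1/\kappa}\rfloor$. By (F2) and $f_x\ge vR_x$, there is a site $x\in[n,2n]$ with $\mu f_x\ge2N$, except on an event whose limiting probability tends to $0$ with $\varepsilon$. Fix such an $\omega$ and $x$.

Since $f$ is invariant, the number of particles at $x$ is Poisson with mean $\mu f_x$ at every time. With $P_\omega$-probability $1-O(n^2e^{-cN})$, it is at least $N$ at all times $k\le n^2$.

The observers indexed by $[0,3]\times[-1,1]$ include $(k,x)$ for every $k$ with $|vk-x|\le b_n/2$. These form at least $c_n-1$ consecutive times. At such a time, suppose that $x$ holds at least $N$ particles, and select $N$ of them. Condition on the past and on the next steps of all other particles. The increment of $(J-E_\omega J)(\cdot,x)$ is then a constant minus a Binomial$(N,\omega_x)$ variable.

By Stirling's formula and uniform ellipticity, there is $\delta>0$ with the following property. For large $N$, this binomial exceeds its mean by $\delta\sqrt{N\log N}$ with probability at least $N^{-1/2}$, and it falls short of its mean by that amount with probability at least $N^{-1/2}$. Whatever the constant, the increment thus has absolute value at least $\delta\sqrt{N\log N}$ with conditional probability at least $N^{-1/2}$.

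The probability that no such increment occurs is at most
$$O(n^2e^{-cN})+(1-N^{-1/2})^{c_n-2}\to0 .$$
Finally, $N\log N/b_n\to\infty$ for every $\kappa\in(1,2]$. This includes $\kappa=2$, where $b_n=v\sqrt{n\log n}$. Let $\varepsilon\to0$. ∎

## References

[DG] D. Dolgopyat and I. Goldsheid, Quenched limit theorems for nearest neighbour random walks in 1D random environment. *Comm. Math. Phys.* 315 (2012). Numbering as in arXiv:1012.2503.

[H] E. J. Hannan, The central limit theorem for time series regression. *Stochastic Process. Appl.* 9 (1979), 281–289.

[HRRV] L. de Haan, S. Resnick, H. Rootzén and C. de Vries, Extremal behaviour of solutions to a stochastic difference equation with applications to ARCH processes. *Stochastic Process. Appl.* 32 (1989), 213–224.

[JP] M. Jara and J. Peterson, Hydrodynamic limit for a system of independent, sub-ballistic random walks in a common random environment. arXiv:1410.4832.

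[JRS] M. Joseph, F. Rassoul-Agha and T. Seppäläinen, Independent particles in a dynamical random environment. arXiv:1110.1889.

[K] R. Kumar, Space-time current process for independent random walks in one dimension. *ALEA* 4 (2008), 307–336.

[Ke] H. Kesten, Random difference equations and renewal theory for products of random matrices. *Acta Math.* 131 (1973), 207–248.

[KKS] H. Kesten, M. V. Kozlov and F. Spitzer, A limit law for random walk in a random environment. *Compositio Math.* 30 (1975), 145–168.

[P] J. Peterson, Systems of one-dimensional random walks in a common random environment. *Electron. J. Probab.* 15 (2010). arXiv:0907.3680.

[PS] J. Peterson and T. Seppäläinen, Current fluctuations of a system of one-dimensional random walks in random environment. *Ann. Probab.* 38 (2010), 2258–2294.

[PSa] J. Peterson and G. Samorodnitsky, Weak weak quenched limits for the path-valued processes of hitting times and positions of a transient, one-dimensional random walk in a random environment. Numbering as in arXiv:1112.3919.

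[S1] T. Seppäläinen, Second-order fluctuations and current across characteristic for a one-dimensional growth model of independent random walks. *Ann. Probab.* 33 (2005), 759–797.

[S2] T. Seppäläinen, Current fluctuations for stochastic particle systems with drift in one spatial dimension. arXiv:1004.2095.

[Si] D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. *Ann. Probab.* 4 (1976), 914–924.

[VW] A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*. Springer, 1996.

[Z] O. Zeitouni, Random walks in random environment. *Lecture Notes in Math.* 1837, Springer, 2004, 189–312.
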